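\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\allowdisplaybreaks
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{An elementary proof of the spectral moment recurrence\\
of the Bures--Hall ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wei, Huang, and Wei showed that the spectral moments of the Bures--Hall
ensemble obey a three-term recurrence relation in their real order $k$.
The known proofs use either Christoffel--Darboux formulas for
Cauchy--Laguerre kernels, or the B-Toda lattice together with Virasoro
constraints. We give a short proof that uses neither and can be checked by
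hand. Schur's Pfaffian identity and the mean of a beta distribution turn
the moment into a finite sum. Summation by parts gives four linear
relations, and the recurrence follows by elimination, with its middle
coefficient written as a sum of three products. The average von Neumann
entropy and quantum purity are recovered in a few further lines.
\end{abstract}

\noindent\textit{Keywords}: Bures--Hall ensemble, quantum entanglement,
recurrence relation, Schur's Pfaffian, spectral moments, summation by parts

\section{Introduction}

The spectral moments of an $m\times m$ random matrix $X$ are the averages
$\E[\mathrm{Tr}(X^k)]$. For the Gaussian and Laguerre ensembles they satisfy
linear recurrence relations in $k$~\cite{HZ,HT,Ledoux}, and in the unitary
cases they are hypergeometric functions of a complex order $k$~\cite{CMOS}.
Non-integer orders matter in the study of entanglement, because the von
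Neumann entropy comes from a derivative at $k=1$. For the Bures--Hall
ensemble, Wei, Huang, and Wei~\cite[Theorem~1]{WHW} found a recurrence
relation linking the real orders $k-2$, $k$, and $k+2$. The purpose of this
work is to prove their theorem by elementary means.

We know of two earlier proofs. The original one~\cite{WHW} starts from the
connection with the Cauchy--Laguerre biorthogonal ensemble~\cite{FK}. It
develops structure relations, four-term recurrences, and
Christoffel--Darboux formulas, and then integrates eight products of special
functions by parts. The second proof is due to Huang, Wei, Wei, and
Forrester~\cite[Propositions~2 and~5]{HWWF}. They embed the ensemble in a
Pfaffian tau function and linearize the B-Toda lattice equation to get a
difference equation in $m$. Virasoro constraints and a cumulant identity
give a second difference equation, in both $m$ and $k$, and the two together
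yield the recurrence.

Our strategy is to keep $m$ fixed and work with a single sum of $m$ terms.
Apart from gamma and beta integrals and the Vandermonde determinant, the
only result quoted in the proof is Schur's Pfaffian identity. No
correlation kernel, orthogonal polynomial, tau function, or cumulant
appears. The key step is Lemma~\ref{lem:parts}: summation by parts relates
the orders $k$ and $k+1$ while exchanging even and odd polynomials.
Applying it to four polynomials of degree at most two gives everything
needed.

Several ingredients are not new. Schur's identity was applied to this
ensemble by Forrester and Kieburg~\cite{FK} and by Sarkar and
Kumar~\cite{SK}, who obtained the moments as a double sum.
Lemma~\ref{lem:gamma} is their evaluation of the normalization, with
arbitrary exponents. The sum in Proposition~\ref{prop:sum} is equivalent to
one that Wei~\cite{Wei} derived from Meijer G-functions; in his notation it
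is $-(I_{\alpha}^{(k)}+I_{\alpha+1}^{(k)})/(2k)$. We derive it instead by
raising one exponent at a time, as in the usual proof of the
Murnaghan--Nakayama rule~\cite[Chapter~I]{Mac}. Finding a recurrence for a
hypergeometric sum by summation by parts is the idea behind creative
telescoping~\cite{Zeil}. Our contribution is the parity-exchanging form of
this step and the resulting short route to the theorem.

We now describe the ensemble. For a bipartite system with subsystems of
dimensions $m\le n$, the Bures--Hall measure~\cite{Hall,SZ,SK} gives the
eigenvalues of the reduced density matrix the density
\begin{equation}\label{eq:BH}
f(\bm\lambda)\propto\delta\Big(1-\sum_{i=1}^m\lambda_i\Big)
\prod_{1\le i<j\le m}\frac{(\lambda_i-\lambda_j)^2}{\lambda_i+\lambda_j}
\prod_{i=1}^m\lambda_i^{\alpha},\qquad \alpha=n-m-\frac12 .
\end{equation}
The recurrence concerns the unconstrained ensemble
\begin{equation}\label{eq:BHu}
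h(\bm x)=\frac1{C'}\prod_{1\le i<j\le m}\frac{(x_i-x_j)^2}{x_i+x_j}
\prod_{i=1}^m x_i^{\alpha}\e^{-x_i},\qquad x_i>0,
\end{equation}
where $C'$ normalizes the density. Here we allow any $m\ge1$ and any real
$\alpha>-1$. The spectral moment, denoted by $\kappa(R_k)$ in~\cite{WHW}, is
\begin{equation}
M(k)=\E[R_k],\qquad R_k=\sum_{i=1}^m x_i^k .
\end{equation}
It is finite exactly when $k>-\alpha-1$. Throughout we write
\begin{equation}
a=2\alpha+1,\qquad b=2\alpha+2m+1,\qquad
p=\alpha(\alpha+1),\qquad u=m(2\alpha+m+1),
\end{equation}
so that $a^2=4p+1$ and $b^2=4p+4u+1$.

Section~\ref{sec:main} contains the whole proof and ends with the
recurrence, Theorem~\ref{thm:main}. Section~\ref{sec:app} treats the average
entropy and purity. Appendix~\ref{app} expands the coefficients for
comparison with~\cite{WHW}.

\section{Finite sums and the recurrence relation for spectral moments}
\label{sec:main}

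\subsection{Finite-sum formula for spectral moments}

Consider the antisymmetric function
\begin{equation}
\Pi(\bm x)=\prod_{1\le i<j\le m}\frac{x_j-x_i}{x_j+x_i},
\end{equation}
which satisfies $|\Pi|\le1$ on $(0,\infty)^m$. Schur's
identity~\cite{Schur} (see also~\cite[Section~III.8]{Mac}) states that, for
even $m$,
\begin{equation}\label{eq:schur}
\Pi(\bm x)=\mathrm{Pf}\left(\frac{x_j-x_i}{x_j+x_i}\right)_{i,j=1}^m .
\end{equation}

\begin{lemma}\label{lem:gamma}
For all $s_1,\dots,s_m>0$,
\begin{equation}
\int_{(0,\infty)^m}\Pi(\bm x)\prod_{i=1}^m x_i^{s_i-1}\e^{-x_i}\dd x_i
=\Pi(\bm s)\prod_{i=1}^m\Gamma(s_i).
\end{equation}
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_m$ be independent gamma variables with shapes
$s_1,\dots,s_m$. The claim is that $\E[\Pi(\bm X)]=\Pi(\bm s)$. For $i\ne j$,
the ratio $X_j/(X_i+X_j)$ has a beta distribution with mean $s_j/(s_i+s_j)$,
so
\[
\E\left[\frac{X_j-X_i}{X_j+X_i}\right]=\frac{s_j-s_i}{s_j+s_i}.
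\]
Each term of the Pfaffian~\eqref{eq:schur} is a product over disjoint pairs
of indices. Its factors are therefore independent, and taking the
expectation replaces $\bm X$ by $\bm s$. For odd $m$, first adjoin
$X_0=s_0=0$. This leaves $\Pi$ unchanged, and the new entries of the
Pfaffian are the constants $\pm1$.
\end{proof}

From now on let $z_j=\alpha+j$.

\begin{proposition}\label{prop:sum}
For real $k>-\alpha-1$,
\begin{equation}\label{eq:sum}
M(k)=\sum_{j=1}^m\frac{\Gamma(z_j+k)}{\Gamma(z_j)}
\prod_{\substack{1\le i\le m\\ i\ne j}}
\frac{(z_j+k-z_i)(z_j+z_i)}{(z_j+k+z_i)(z_j-z_i)} .
\end{equation}
\end{proposition}

\begin{proof}
By the Vandermonde formula,
$C'h(\bm x)=\det(x_i^{z_j-1})\,\Pi(\bm x)\,\e^{-x_1-\dots-x_m}$. Expand the
determinant. Since $\Pi$ is antisymmetric and $R_k$ is symmetric, all $m!$
terms give the same integral, so
\[
M(k)=\frac{m!}{C'}\sum_{j=1}^m\int_{(0,\infty)^m}x_j^k\,\Pi(\bm x)
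\prod_{i=1}^m x_i^{z_i-1}\e^{-x_i}\dd x_i .
\]
The $j$-th integral is given by Lemma~\ref{lem:gamma}, with $\bm s$ obtained
from $\bm z=(z_1,\dots,z_m)$ by changing $z_j$ to $z_j+k$. The same argument
with $1$ in place of $R_k$ gives $C'=m!\,\Pi(\bm z)\prod_i\Gamma(z_i)$. In
the quotient, the factors that do not involve the index $j$ cancel, and
\eqref{eq:sum} remains.
\end{proof}

The right-hand side of~\eqref{eq:sum} is meromorphic in $k\in\mathbb C$ and
has no pole with $\mathrm{Re}\,k>-\alpha-1$. We keep the name $M(k)$ for this
continuation, and read the identities below as identities of meromorphic
functions of $k$.

To separate the dependence on $k$, put
\begin{equation}\label{eq:phi}
\phi(z)=\Gamma(z)\prod_{i=1}^m\frac{z-z_i}{z+z_i}
\end{equation}
and, for $1\le j\le m$,
\begin{equation}\label{eq:c}
c_j=\frac1{\Gamma(z_j)}\prod_{i\ne j}\frac{z_j+z_i}{z_j-z_i}
=\frac{(-1)^{m-j}\,\Gamma(2\alpha+j+m+1)}
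{2\,(j-1)!\,(m-j)!\,\Gamma(\alpha+j+1)\,\Gamma(2\alpha+j+1)} .
\end{equation}
Define a linear functional on polynomials $F(y)$ by
\begin{equation}
L_k[F]=\sum_{j=1}^m c_j\,\phi(z_j+k)\,F(2z_j+k).
\end{equation}
The factor $i=j$ of $\phi(z_j+k)$ is $k/(2z_j+k)$, so~\eqref{eq:sum} says that
$L_k[y]=kM(k)$. We also introduce a companion $N(k)$ of the spectral moment:
\begin{equation}\label{eq:MN}
M(k)=\frac{L_k[y]}{k},\qquad N(k)=\frac{L_k[y^2]}{k}.
\end{equation}

\subsection{Summation by parts and the recurrence relation}

Let
\begin{equation}
B(y)=(y+k)^2-b^2,\qquad K(y)=(y+k)\big((y+k+1)^2-a^2\big).
\end{equation}
The subscripts ``even'' and ``odd'' denote the even and odd parts of a
polynomial in $y$.

\begin{lemma}\label{lem:parts}
For any polynomial $H$, set $F(y)=H(y)K(y)$ and $G(y)=2H(y-1)B(y)$. Then
\begin{equation}\label{eq:parts}
L_{k+1}[G_{\ev}]=L_k[F_{\od}],\qquad L_{k+1}[G_{\od}]=L_k[F_{\ev}].
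\end{equation}
\end{lemma}

\begin{proof}
Write $y_j=2z_j+k$. Because the $z_i$ have unit spacing, the products
in~\eqref{eq:phi} telescope:
\[
\frac{\phi(z+1)}{\phi(z)}
=\frac{z\,(z-\alpha)(z+\alpha+1)}{(z-\alpha-m)(z+\alpha+m+1)}
=z\,\frac{(2z+1)^2-a^2}{(2z+1)^2-b^2}.
\]
At $z=z_j+k$ we have $2z=y_j+k$, and this becomes
\[
2B(y_j+1)\,\phi(z_j+k+1)=K(y_j)\,\phi(z_j+k).
\]
Multiplying by $c_jH(y_j)$ and summing over $1\le j\le m$ gives
\begin{equation}\label{eq:plus}
L_{k+1}[G(y)]=L_k[F(y)].
\end{equation}

Next, set $c_0=c_{m+1}=0$. We have
\begin{equation}\label{eq:cshift}
(j-1-m)(2\alpha+j+m)\,c_{j-1}=z_j\,(j-1)(2\alpha+j)\,c_j,
\qquad 1\le j\le m+1 .
\end{equation}
Indeed, both sides vanish for $j=1$ and $j=m+1$, and the other cases follow
from~\eqref{eq:c}. Since $B(1-y_j)=4(j-1-m)(2\alpha+j+m)$ and
$K(-y_j)=-8z_j(j-1)(2\alpha+j)$, equation~\eqref{eq:cshift} reads
\[
2B(1-y_j)\,c_{j-1}=-K(-y_j)\,c_j .
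\]
Multiply by $\phi(z_j+k)H(-y_j)$ and sum over $1\le j\le m+1$. On the left,
use $z_j+k=z_{j-1}+(k+1)$ and $y_j-1=2z_{j-1}+(k+1)$. The result is
\begin{equation}\label{eq:minus}
L_{k+1}[G(-y)]=-L_k[F(-y)].
\end{equation}
The sum and the difference of~\eqref{eq:plus} and~\eqref{eq:minus}
give~\eqref{eq:parts}.
\end{proof}

The lemma couples $M$ and $N$. The coefficients involve three cubic
polynomials,
\begin{equation}\label{eq:cubics}
\begin{aligned}
t(k)&=(k-1)(k+\alpha)(k-\alpha-1)=\tfrac14(k-1)\big((2k-1)^2-a^2\big),\\
A(k)&=-2k^3+10k^2+(8p+9u-10)k-4p-3u+2,\\
D(k)&=-2k^3+10k^2+(8p+9u)k+3u .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:pair}
The functions~\eqref{eq:MN} satisfy
\begin{align}
A(k+1)N(k)&=\big((k+1)^2-a^2\big)t(k)M(k-1)
-3(k+1)\big((k-1)^2-b^2\big)M(k+1),\label{eq:I}\\
D(k)M(k)&=(k+3)N(k+1)-3t(k)N(k-1).\label{eq:II}
\end{align}
\end{proposition}

\begin{proof}
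In expanded form, $B(y)=y^2+2ky+k^2-b^2$ and
\[
K(y)=y^3+(3k+2)y^2+\big((k+1)(3k+1)-a^2\big)y+k\big((k+1)^2-a^2\big).
\]
Multiplying $K$ by $3k+2-y$ removes its cubic term, and leaves the odd part
$\gamma y$ with $\gamma=2(k+1)\big((2k+1)^2-a^2\big)$. We apply
Lemma~\ref{lem:parts} with four choices of $H$:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l}
H(y)&\text{parts of $G$ and $F$ that are used}\\ \hline
1&G_{\od}=4ky\\
 &F_{\ev}=(3k+2)y^2+k\big((k+1)^2-a^2\big)\\ \hline
3k+2-y&G_{\ev}=2(k+3)y^2+6(k+1)(k^2-b^2)\\
 &F_{\od}=\gamma y\\ \hline
y+1&G_{\ev}=4ky^2\\
 &F_{\od}=(k+1)\big(3y^3+(k^2+4k+1-a^2)y\big)\\ \hline
y(3k+2-y)&G_{\od}=2(k+4)y^3+2\big((3k+4)(k^2-b^2)-6k(k+1)\big)y\\
 &F_{\ev}=\gamma y^2
\end{array}
\]
Replace $k$ by $k-1$ in the second and fourth of the resulting identities,
and insert~\eqref{eq:MN}. After division by $k$, $2k$, $k(k+1)$, and $2k$,
respectively, the four identities are
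\begin{align}
(3k+2)N(k)+\big((k+1)^2-a^2\big)L_k[1]&=4(k+1)M(k+1),\label{eq:r1}\\
(k+2)N(k)+3\big((k-1)^2-b^2\big)L_k[1]&=4t(k)M(k-1),\label{eq:r2}\\
(k^2+4k+1-a^2)M(k)+\frac3k\,L_k[y^3]&=4N(k+1),\label{eq:r3}\\
\big((3k+1)((k-1)^2-b^2)-6k(k-1)\big)M(k)+\frac{k+3}k\,L_k[y^3]
&=4t(k)N(k-1).\label{eq:r4}
\end{align}
Eliminating $L_k[1]$ from~\eqref{eq:r1} and~\eqref{eq:r2}
gives~\eqref{eq:I}, because
\[
(k+2)\big((k+1)^2-a^2\big)-3(3k+2)\big((k-1)^2-b^2\big)=4A(k+1).
\]
Eliminating $L_k[y^3]$ from~\eqref{eq:r3} and~\eqref{eq:r4}
gives~\eqref{eq:II}, because
\[
(k+3)(k^2+4k+1-a^2)-3(3k+1)\big((k-1)^2-b^2\big)+18k(k-1)=4D(k).
\qedhere
\]
\end{proof}

\begin{theorem}[Wei, Huang, and Wei~\cite{WHW}]\label{thm:main}
Let $m\ge1$ and $\alpha>-1$. For the ensemble~\eqref{eq:BHu},
\begin{equation}\label{eq:rec}
g_1(k)M(k+2)=g_2(k)M(k)+g_3(k)M(k-2),
\end{equation}
where, in terms of the cubics~\eqref{eq:cubics},
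\begin{align}
g_1(k)&=(k+2)(k+3)(k^2-b^2)A(k),\label{eq:g1}\\
3g_2(k)&=(k+3)\big((k+2)^2-a^2\big)t(k+1)A(k)\nonumber\\
&\quad+9k\big((k-2)^2-b^2\big)t(k)A(k+2)-D(k)A(k)A(k+2),\label{eq:g2}\\
g_3(k)&=-(k^2-a^2)\,t(k)\,t(k-1)A(k+2).\label{eq:g3}
\end{align}
The relation holds for every real $k$ at which the three moments are finite,
that is, for $k>1-\alpha$. It holds on all of $\mathbb C$ as an identity
between their meromorphic continuations.
\end{theorem}

\begin{proof}
Equation~\eqref{eq:I} at $k+1$ and at $k-1$ reads
\begin{align*}
A(k+2)N(k+1)&=\big((k+2)^2-a^2\big)t(k+1)M(k)-3(k+2)(k^2-b^2)M(k+2),\\
A(k)N(k-1)&=(k^2-a^2)t(k-1)M(k-2)-3k\big((k-2)^2-b^2\big)M(k).
\end{align*}
Multiply~\eqref{eq:II} by $A(k)A(k+2)/3$ and substitute these two
expressions. This is~\eqref{eq:rec}, as an identity of meromorphic
functions. For real $k>1-\alpha$ no term has a pole, and by
Proposition~\ref{prop:sum} the three values of $M$ are the moments
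themselves.
\end{proof}

The polynomials~\eqref{eq:g1}--\eqref{eq:g3} are exactly the coefficients
of~\cite{WHW}, as shown in Appendix~\ref{app}.

\section{Application to average entropy and purity}\label{sec:app}

This section is not needed for Theorem~\ref{thm:main}. It recovers the two
averages conjectured in~\cite{SK} and first proved in~\cite{Wei}, without the
moments of negative order that serve as initial conditions in~\cite{WHW}.

Let $S=-\sum_i\lambda_i\ln\lambda_i$ be the von Neumann entropy and
$P=\sum_i\lambda_i^2$ the quantum purity, and put $d=u/2$. Their averages
over~\eqref{eq:BH} are related to the moments of~\eqref{eq:BHu}
by~\cite{Wei}
\begin{equation}\label{eq:conv}
\E[S]=\psi_0(d+1)-\frac{M'(1)}{d},\qquad \E[P]=\frac{M(2)}{d(d+1)},
\end{equation}
where $\psi_0=\Gamma'/\Gamma$. At $k=1$ the terms $j<m$ of~\eqref{eq:sum}
vanish, because $z_j+1=z_{j+1}$, and the last term telescopes to $d$. Hence
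\begin{equation}\label{eq:one}
M(1)=d,\qquad N(1)=(2z_m+1)M(1)=bd .
\end{equation}

\begin{proposition}
We have $M'(1)=d\,\psi_0(\alpha+m+1)$. Consequently,
\begin{equation}
\E[S]=\psi_0\Big(mn-\frac{m^2}2+1\Big)-\psi_0\Big(n+\frac12\Big).
\end{equation}
\end{proposition}

\begin{proof}
As in~\cite{Wei}, we differentiate the sum term by term. The $j$-th term
of~\eqref{eq:sum} is $(2z_j+k)c_j\phi(z_j+k)/k$. For $j<m$ we have
$\phi(z_{j+1})=0$ and $\phi'(z_{j+1})=1/(2z_{j+1}c_{j+1})$, so
by~\eqref{eq:cshift} its derivative at $k=1$ is
\[
\Big(z_j+\frac12\Big)\frac{j(2\alpha+j+1)}{(j-m)(2\alpha+j+m+1)}
=z_j+\frac12+d\Big(\frac1{2\alpha+j+m+1}-\frac1{m-j}\Big).
\]
Logarithmic differentiation shows that the term $j=m$ contributes
\[
d\,\psi_0(\alpha+m+1)
+d\sum_{j=1}^{m-1}\Big(\frac1{m+1-j}-\frac1{2\alpha+j+m+1}\Big).
\]
In the total, the fractions telescope to $d(1/m-1)$, which cancels
$\sum_{j<m}(z_j+\frac12)=d(1-1/m)$. Now use~\eqref{eq:conv} with
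$\alpha=n-m-\frac12$.
\end{proof}

\begin{proposition}
We have $M(2)=u(4p+5u+2)/(4b)$. Consequently,
\begin{equation}
\E[P]=\frac{4n^2+2mn-m^2+1}{2n(2mn-m^2+2)} .
\end{equation}
\end{proposition}

\begin{proof}
Since $t(1)=0$, equation~\eqref{eq:I} at $k=1$ is $A(2)N(1)=6b^2M(2)$.
Insert $A(2)=3(4p+5u+2)$ and~\eqref{eq:one}, and then use~\eqref{eq:conv}
with $\alpha=n-m-\frac12$.
\end{proof}

\appendix
\section{Expanded form of the coefficients}\label{app}

We have $k^2-b^2=(k-2\alpha-2m-1)(k+2\alpha+2m+1)$,
$k^2-a^2=(k-2\alpha-1)(k+2\alpha+1)$, and
\[
-A(k+2)=2k^3+2k^2-(8p+9u+6)k-3(4p+5u+2).
\]
Thus~\eqref{eq:g1} and~\eqref{eq:g3} agree factor by factor with $g_1$ and
$g_3$ in~\cite[Appendix~A]{WHW}.

The coefficient $g_2$ is printed there in expanded form. To compare,
write~\eqref{eq:g2} as $3g_2(k)=U\,A(k)+W\,A(k+2)$, where
\begin{align*}
U&=(k+3)\big((k+2)^2-a^2\big)t(k+1)\\
&=k^6+8k^5+(22-5p)k^4+(24-23p)k^3+(4p^2-27p+9)k^2+(12p^2-9p)k,\\[4pt]
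W&=9k\big((k-2)^2-b^2\big)t(k)-D(k)A(k)\\
&=5k^6-14k^5-(13p+12)k^4+(14-51p-108u)k^3\\
&\quad+(7+21p+54u-28p^2-108pu-81u^2)k^2\\
&\quad+(11p+12u-4p^2)k+3u(4p+3u-2).
\end{align*}
Multiplying out gives
\begin{align*}
g_2(k)={}&-4k^9+4k^8+2(14p+9u+18)k^7+2(22p+39u+6)k^6\\
&+2(27u^2+9pu-16p^2-6u-44p-30)k^5\\
&-2(135u^2+249pu+108p^2+114u+68p+18)k^4\\
&-(243u^3+540pu^2+360p^2u+64p^3\\
&\qquad+546u^2+762pu+216p^2+18u-44p-28)k^3\\
&-(405u^3+864pu^2+552p^2u+96p^3\\
&\qquad-138u^2-162pu-24p^2-162u-92p-20)k^2\\
&+(27u^3+60pu^2-32p^3+60u^2+120pu+56p^2+12u+16p)k\\
&+3u(4p+3u-2)(4p+5u+2).
\end{align*}
With $p=\alpha^2+\alpha$ and $u=m^2+2\alpha m+m$, the coefficient of each
power of $k$ is the one listed in~\cite[Appendix~A]{WHW}.

\end{document}
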